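\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Shortest Non-contractible Cycles in Directed Surface Graphs\\
via Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex directed graph with non-negative edge weights, drawn
cellularly on an orientable surface with genus~$g$ and $b$ boundary cycles. Fox
proved that a shortest non-contractible cycle of $G$ can be found in
$O((g^3+gb)n\log n)$ time. We give a short new proof. On a closed surface, we
exhibit $2g+1$ double covers, chosen without looking at the weights, such that
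every simple separating non-contractible cycle lifts to a non-separating cycle in
one of them. It therefore suffices to run Erickson's algorithm for shortest
non-separating cycles on the surface and on each cover. Boundary cycles are handled
by gluing on disks and a torus with holes, and calling the same algorithm.

Choosing one cover at random reduces the running time to $O((g^2+gb)n\log n)$, at
the price of a constant probability of error.
\end{abstract}

\section{Introduction}

Many algorithms for graphs on surfaces begin by cutting along a short cycle that
is topologically non-trivial; see the survey by Colin de
Verdi\`ere~\cite{survey}. Two notions of non-triviality are common. A cycle is
\EMPH{non-contractible} if it cannot be shrunk to a point within the surface, and
a simple cycle is \EMPH{non-separating} if its complement is connected. The second
property implies the first. The converse fails, as the waist of a double torus
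shows.

For undirected graphs, Thomassen~\cite{thomassen} found shortest cycles of both
kinds in cubic time, and Erickson and Har-Peled~\cite{eh} lowered the bound to
$O(n^2\log n)$. Kutz~\cite{kutz} achieved $g^{O(g)}n\log n$ time on surfaces of
genus~$g$. Cabello, Chambers, and Erickson~\cite{cce} then obtained
$O(g^2n\log n)$ time from their data structure for multiple-source shortest paths.

The directed problems are harder, because two directed shortest paths may cross
many times. Cabello, Colin de Verdi\`ere, and Lazarus~\cite{ccl} solved both in
$O(n^2\log n)$ time. Erickson and Nayyeri~\cite{en} found shortest non-separating
cycles in $2^{O(g)}n\log n$ time, and Erickson~\cite{erickson} improved this to
$O(g^2n\log n)$. For non-contractible cycles, however, Erickson's bound was
$g^{O(g)}n\log n$. The obstacle is that the desired cycle may be separating, and
hence invisible to homology.

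Fox~\cite{fox} overcame this obstacle. His main theorem is an
$O((g^3+gb)n\log n)$ time algorithm for surfaces with $b$ boundary cycles, and we
know of no other proof of this bound. He lifts the graph to finite pieces of
infinite cyclic covers, in one of which the desired cycle becomes homologically
non-trivial. Much of the work comes from the infinitude of these covers. To show
that five sheets suffice, he builds the covers from shortest paths and invokes
Erickson's analysis of how a shortest non-contractible cycle meets shortest paths
in the universal cover. He must then check that truncation preserves
contractibility, and he extends Erickson's algorithm to find cycles that separate
boundary cycles. Closed surfaces require a cover of a cover.

\subsection{Our results}

We reprove Fox's main theorem, for all $g$ and $b$, without any of these steps. We
keep his strategy of lifting the cycle to one of $O(g)$ surfaces of linear size,
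but our surfaces are ordinary double covers. On a closed surface the proof consists
of two observations.
\begin{enumerate}
\item If both sides of a separating cycle have connected preimages in a double
cover, then the cycle lifts to a non-separating cycle.
\item Take any basis of the first cohomology group over $\Z_2$, together with the
sum of its elements. For every simple separating non-contractible cycle, one of the
corresponding $2g+1$ double covers has this property.
\end{enumerate}
Neither observation mentions lengths or shortest paths. The only algorithmic result
we import is Erickson's algorithm for non-separating cycles on closed surfaces. Fox
calls this algorithm too, and we use it unmodified. The proof also yields a Monte
Carlo algorithm that saves a factor of~$g$ in the leading term.

The first observation is a two-sheeted form of a known fact, and we claim no
novelty for it. A construction of Casson, reported by
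Livingston~\cite{livingston}, uses the fact that simple separating
non-contractible cycles have non-separating lifts to the $\Z_2$-homology cover,
which has $2^{2g}$ sheets. Double covers were brought to shortest cycle problems by
Erickson~\cite{erickson}, and his construction was generalized by Borradaile et
al.~\cite{bcfn} and by Bulavka et al.~\cite{bcf}. Erickson uses a double cover to
find cycles whose lifts are \emph{not} closed, whereas the cycles we seek have
closed lifts. What we add is the second observation, the reduction that results,
and a way to process the boundary cycles in groups so that their cost is linear
in~$b$.

Section~\ref{sec:prelims} fixes conventions, and Section~\ref{sec:cover} builds
the covers. The two observations are proved in Section~\ref{sec:lifting}. The
algorithm appears in Section~\ref{sec:algorithm}.

\section{Preliminaries}
\label{sec:prelims}

We use standard terminology, for which see Mohar and Thomassen~\cite{mt} and
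Hatcher~\cite{hatcher}.

\subsection{Surfaces and Homology}

All surfaces are compact, connected, and orientable; a surface is \EMPH{closed} if
it has no boundary. A \EMPH{cycle} is a continuous map from the circle to the
surface, and it is \EMPH{simple} if the map is injective. A simple cycle in the
interior of a surface has at most two complementary components, and it is
contractible exactly when it bounds a disk~\cite{epstein}. In particular,
non-separating cycles are non-contractible. A covering map projects
non-contractible cycles to non-contractible
cycles~\cite[Proposition~1.31]{hatcher}.

Let $\Sigma$ be closed with genus~$g$. Its homology group $H=H_1(\Sigma;\Z_2)$ is
a vector space of dimension~$2g$. We write $H^*$ for the space of linear maps
$H\to\Z_2$. Suppose a simple cycle $\gamma$ separates $\Sigma$ into components $A$
and $B$, which we call its \EMPH{sides}. Let $H_A$ and $H_B$ be the subspaces of
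$H$ spanned by the cycles in $A$ and in $B$. Then $\gamma$ is null-homologous, and
\begin{equation}
\label{eq:split}
H=H_A\oplus H_B ;
\end{equation}
a basis of $H$ is given by the two standard cycles on each handle of $A$ and each
handle of~$B$. If $\gamma$ is non-contractible, then neither side is a disk, so
$H_A$ and $H_B$ both have dimension at least~$2$.

\subsection{Embedded Graphs}

Our input conventions are those of Fox~\cite{fox}. The graph $G$ is cellularly
embedded on a surface $\Sigma$ of genus $g=O(\sqrt n)$ and has $n$ vertices and
$O(n)$ edges. The embedding is given by a rotation system, and each of the $b$
boundary cycles of $\Sigma$ is a cycle of~$G$. Every edge has a weight in
$[0,\infty]$ for each of its two directions, where $\infty$ marks a forbidden
direction. A cycle \emph{of $G$} is a closed walk, and its \EMPH{length} is the
total weight of its directed edges. Loops and parallel edges are harmless, since
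they can be subdivided. Inside $O(\cdot)$ we read $g$ as $\max\{g,1\}$.

We need just one property of shortest non-contractible cycles. It is well
known~\cite{ccl}.

\begin{lemma}
\label{lem:simple}
For every non-contractible cycle of $G$, there is a simple non-contractible cycle
of $G$ that is no longer.
\end{lemma}
\begin{proof}
A non-contractible cycle that repeats a vertex splits there into two cycles with
fewer edges, at least one of which is non-contractible. Continue until no vertex
repeats. The resulting cycle is simple, since a single vertex and a walk back and
forth along one edge are both contractible.
\end{proof}

Our subroutine is the following.

\begin{lemma}[Erickson~\cite{erickson}]
\label{lem:erickson}
Given a directed graph of complexity $O(n)$ with non-negative edge weights,
cellularly embedded on a closed orientable surface of genus $g\ge1$, one can find a
shortest non-separating cycle in $O(g^2n\log n)$ time.
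\end{lemma}

Like Fox's algorithm, this subroutine assumes that ties between shortest paths have
been broken, which a random perturbation of the weights achieves with high
probability~\cite[Section~6]{cce}. We follow the same convention, perturbing
separately in each call. The reduction that proves our main theorem is
deterministic and is unaffected by ties.

\section{A Family of Double Covers}
\label{sec:cover}

In this section and the next, $\Sigma$ is closed and has genus $g\ge1$.

A \EMPH{cocycle} $\alpha$ labels each undirected edge of $G$ with an element of
$\Z_2$ so that the labels around every face sum to zero. The sum of the labels
along a cycle then depends only on its homology class. Thus $\alpha$ defines an
element of $H^*$, which we also call~$\alpha$.

Each cocycle determines a graph $G_\alpha$ with two vertices $(v,0)$ and $(v,1)$
for every vertex $v$ of~$G$. For each directed edge $u\to v$ and each $z\in\Z_2$,
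it has an edge
\[
(u,z)\to(v,\,z+\alpha(uv))
\]
of the same weight. Every facial walk of $G$ lifts to two closed walks in
$G_\alpha$. Filling each with a disk produces the \EMPH{double cover}
$\pi\colon\Sigma_\alpha\to\Sigma$. The rotation at $(v,z)$ is a copy of the
rotation at $v$, so the construction takes $O(n)$ time.

If $c$ is a cycle with $\alpha(c)=0$, then both of its lifts are closed. If
$\alpha(c)=1$, then each lift joins the two preimages of the starting point of~$c$.
This is immediate for cycles of $G$, and it follows for all cycles in $\Sigma$
because each is homotopic to a cycle of~$G$.

\begin{lemma}
\label{lem:connected}
If a path-connected set $X\subseteq\Sigma$ contains a cycle $c$ with
$\alpha(c)=1$, then $\pi^{-1}(X)$ is path-connected.
\end{lemma}
\begin{proof}
Let $x$ be the starting point of $c$. By lifting a path in $X$, we can join any
point of $\pi^{-1}(X)$ to one of the two preimages of~$x$. A lift of $c$ joins
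those two preimages to each other.
\end{proof}

Taking $X=\Sigma$, we see that $\Sigma_\alpha$ is connected whenever $\alpha\neq0$
in $H^*$. It is closed and orientable and its Euler characteristic is $2(2-2g)$, so
its genus is $2g-1$.

We now choose the cocycles. Any basis $\alpha_1,\dots,\alpha_{2g}$ of $H^*$ will
do, and the following standard construction~\cite{eppstein,en} finds one in $O(gn)$
time. Take any spanning tree $T$ of $G$, and any spanning tree $C$ of the dual
graph that crosses no edge of~$T$. By Euler's formula, exactly $2g$ edges
$e_1,\dots,e_{2g}$ neither belong to $T$ nor are crossed by~$C$. The dual of $e_i$
closes a unique cycle with~$C$. Let $\alpha_i$ be $1$ on the edges crossed by this
dual cycle and $0$ elsewhere. The dual cycle leaves each face as often as it
enters, so $\alpha_i$ is a cocycle. Its value on the unique cycle in $T+e_j$ is $1$
exactly when $i=j$, so the $\alpha_i$ form a basis of~$H^*$.

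We complete the family with one more cocycle,
\[
\alpha_0=\alpha_1+\dots+\alpha_{2g}.
\]
All of $\alpha_0,\dots,\alpha_{2g}$ are non-zero in $H^*$, and their sum is zero.

\section{Lifting Separating Cycles}
\label{sec:lifting}

Fix a simple separating non-contractible cycle $\gamma$ in $\Sigma$, with sides $A$
and~$B$. Call a cocycle \EMPH{good} for $\gamma$ if it vanishes identically on
neither $H_A$ nor $H_B$.

\begin{lemma}
\label{lem:lift}
If $\alpha$ is good for $\gamma$, then $\gamma$ lifts to a simple non-separating
cycle in $\Sigma_\alpha$.
\end{lemma}
\begin{proof}
Since $\gamma$ is null-homologous, we have $\alpha(\gamma)=0$. The preimage of
$\gamma$ therefore consists of two disjoint simple cycles $\gamma'$ and $\gamma''$,
and
\[
\Sigma_\alpha\setminus\gamma'=\pi^{-1}(A)\,\cup\,\gamma''\,\cup\,\pi^{-1}(B).
\]
Both $\pi^{-1}(A)$ and $\pi^{-1}(B)$ are connected by Lemma~\ref{lem:connected},
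and $\gamma''$ lies in the closure of each. Hence the union is connected.
\end{proof}

\begin{lemma}
\label{lem:good}
At least one of $\alpha_0,\alpha_1,\dots,\alpha_{2g}$ is good for $\gamma$.
\end{lemma}
\begin{proof}
Suppose not. Let $I\subseteq\{0,\dots,2g\}$ index the cocycles that vanish on
$H_A$; all the others then vanish on $H_B$. The cocycles span $H^*$, so they cannot
all vanish on the same non-zero subspace. Thus both $I$ and its complement are
non-empty. Because the whole family sums to zero,
\[
\sum_{i\in I}\alpha_i=\sum_{i\notin I}\alpha_i .
\]
The left side vanishes on $H_A$ and the right side vanishes on $H_B$, so both sides
are zero by~\eqref{eq:split}. But the side that does not involve $\alpha_0$ is a
non-empty sum of distinct basis vectors, a contradiction.
\end{proof}

\section{Computing Shortest Non-contractible Cycles}
\label{sec:algorithm}

\subsection{Surfaces without Boundary}

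Suppose $\Sigma$ is closed. Every cycle on the sphere is contractible, so assume
$g\ge1$. The algorithm is as follows.
\begin{quote}
Find a shortest non-separating cycle in each of
$G,G_{\alpha_0},G_{\alpha_1},\dots,G_{\alpha_{2g}}$. Project these cycles to $G$
and return the shortest.
\end{quote}

\begin{lemma}
\label{lem:closed}
This algorithm finds a shortest non-contractible cycle of $G$ in $O(g^3n\log n)$
time.
\end{lemma}
\begin{proof}
Each cycle found is non-contractible in its own surface, so its projection is a
non-contractible cycle of $G$ of the same length. Conversely, let $\gamma$ be a
shortest non-contractible cycle, chosen to be simple by Lemma~\ref{lem:simple}.
Either $\gamma$ is non-separating in $\Sigma$, or by Lemmas~\ref{lem:lift}
and~\ref{lem:good} it lifts to a non-separating cycle of the same length in some
$G_{\alpha_i}$. In both cases, one of the cycles found is no longer than~$\gamma$.
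We apply Lemma~\ref{lem:erickson} to $2g+2$ graphs, each with complexity $O(n)$ and
genus at most $2g-1$.
\end{proof}

\subsection{Surfaces with Boundary}

Now suppose $b\ge1$. Attach a thin annulus along each boundary cycle so that $G$
lies in the interior of $\Sigma$; this does not change which cycles are
contractible. Call the resulting boundary cycles $\delta_0,\dots,\delta_{b-1}$. The
familiar device of closing every boundary cycle with a handle would give a running
time of $O((g+b)^3n\log n)$. To do better, we keep the genus $O(g)$ by treating only
a few boundary cycles at a time.

For a set $S\subseteq\{1,\dots,b-1\}$, define a closed orientable surface
$\Sigma^S\supset\Sigma$ as follows. Glue a single torus with $|S|+1$ holes to the
boundary cycles $\delta_i$ with $i\in S\cup\{0\}$, and glue a disk to every other
boundary cycle. The genus of $\Sigma^S$ is $g+|S|+1$.

We extend $G$ to a graph $G^S$ on $\Sigma^S$ in $O(n)$ time. Place a new vertex in
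the torus, with two loops that cut the torus into a square. Inside the square, draw
an edge from the new vertex through each of the $|S|+1$ holes to a vertex of $G$ on
the corresponding original boundary cycle. These edges cut the square with holes
into a disk, so the embedding is cellular. All new edges have infinite weight in
both directions.

\begin{lemma}
\label{lem:boundary}
Let $\gamma$ be a simple cycle of $G$ that is non-contractible in $\Sigma$ but
contractible in $\Sigma^\varnothing$. There is an index $i\ge1$ such that $\gamma$
is non-separating in $\Sigma^S$ whenever $i\in S$.
\end{lemma}
\begin{proof}
The cycle $\gamma$ bounds a disk $D$ in $\Sigma^\varnothing$. Each piece glued to
$\Sigma$ is connected and avoids $\gamma$, so it lies entirely inside or entirely
outside~$D$. The piece glued to $\delta_0$ has positive genus, so it lies outside.
Some piece lies inside, because otherwise $D\subseteq\Sigma$ and $\gamma$ would be
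contractible in~$\Sigma$. Let this piece be the disk glued to $\delta_i$.

It follows that $\Sigma\setminus\gamma$ has two components, one containing
$\delta_0$ and the other containing $\delta_i$. If $i\in S$, then the torus with
holes in $\Sigma^S$ is attached to both components, and each glued disk is attached
to one of them. Hence $\Sigma^S\setminus\gamma$ is connected.
\end{proof}

Partition $\{1,\dots,b-1\}$ into $\lceil(b-1)/(g+1)\rceil$ \EMPH{blocks} of size at
most $g+1$, and proceed as follows.
\begin{quote}
Find a shortest non-contractible cycle in $G^\varnothing$ using
Lemma~\ref{lem:closed}. For each block $S$, find a shortest non-separating cycle in
$G^S$ using Lemma~\ref{lem:erickson}. Return the shortest of these cycles if its
length is finite; otherwise, report that no non-contractible cycle has finite
length.
\end{quote}

Any of these cycles that has finite length lies in~$G$. It is non-contractible in a
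surface containing $\Sigma$, and therefore in~$\Sigma$. Conversely, let $\gamma$ be
a simple shortest non-contractible cycle of~$G$. By Lemma~\ref{lem:boundary}, it is
either non-contractible in $\Sigma^\varnothing$ or non-separating in $\Sigma^S$ for
some block~$S$. So one of the cycles found is no longer than $\gamma$, and the
algorithm is correct.

The surface $\Sigma^\varnothing$ has genus $g+1$, so the first step takes
$O(g^3n\log n)$ time. There are $O(1+b/g)$ blocks. Each gives a surface of genus at
most $2g+2$ and so takes $O(g^2n\log n)$ time. Together with
Lemma~\ref{lem:closed}, this proves Fox's theorem.

\begin{theorem}
\label{thm:main}
Let $G$ be a directed graph with non-negative edge weights, cellularly embedded on
an orientable surface with genus $g$ and $b$ boundary cycles. One can find a
shortest non-contractible cycle of $G$ in $O((g^3+gb)n\log n)$ time.
\end{theorem}

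\subsection{Random Covers}

Most cocycles are good for any given cycle, so we can sample covers instead of
trying all $2g+1$.

\begin{corollary}
\label{cor:random}
For every integer $k\ge1$, there is an $O((kg^2+gb)n\log n)$ time algorithm that
finds a shortest non-contractible cycle with probability at least $1-(7/16)^k$.
\end{corollary}
\begin{proof}
In the algorithm of Lemma~\ref{lem:closed}, replace $\alpha_0,\dots,\alpha_{2g}$ by
$k$ independent uniformly random linear combinations of
$\alpha_1,\dots,\alpha_{2g}$, skipping any that are zero. Each takes $O(gn)$ time
to form. Fix a simple shortest non-contractible cycle $\gamma$ on the closed
surface; only the case where $\gamma$ is separating is affected.
By~\eqref{eq:split}, the restrictions of a uniformly random element of $H^*$ to
$H_A$ and $H_B$ are uniform and independent. Both subspaces have dimension at
least~$2$, so each sample is good for $\gamma$ with probability at least
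$(3/4)^2=9/16$. One good sample suffices by Lemma~\ref{lem:lift}. The reduction for
surfaces with boundary is unchanged.
\end{proof}

\section{Conclusions and Future Work}

We reduced the shortest non-contractible cycle problem to $O(g+b/g)$ instances of
the shortest non-separating cycle problem, each of complexity $O(n)$ on a closed
surface of genus $O(g)$. The reduction treats its subroutine as a black box, so it
can be combined with any future algorithm for non-separating cycles.

Fox~\cite{fox} asked whether $O((g^2+gb)n\log n)$ time is achievable.
Corollary~\ref{cor:random} attains that bound for any constant probability of
error, but it needs $k=\Theta(\log n)$ to succeed with high probability. We leave
open whether the same bound can be reached by a deterministic reduction, perhaps
one that uses the edge weights to select its covers.

\end{document}
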